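# Gluing by idempotents: a short proof of Dwyer's theorem on twisted equivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwyer proved that, for a discrete group and a torsion cocycle, finite-rank twisted vector bundles define an equivariant cohomology theory on finite proper complexes. The difficulty is to construct enough bundles. We do this with no cells, characteristic classes, Adams operations or homotopy groups. An explicit cokernel construction makes the normalized K-theory class of a local bundle idempotent. Such idempotents are unique, so suitable multiples of the local bundles glue. The full theorem then follows from Swan's argument and textbook K-theory.

## 1. Introduction

### 1.1 The theorem

Vector bundles are complex and of finite rank, and $mE$ denotes the direct sum of $m$ copies of $E$. Let $G$ be a discrete group. A $G$-CW complex is *finite proper* if it has finitely many orbits of cells and finite stabilizers.

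A *normalized torsion cocycle* is a 2-cocycle $\alpha\colon G\times G\to\mu_n\subset U(1)$, for some $n$, with $\alpha(g,1)=\alpha(1,g)=1$. It defines the discrete group $G_\alpha=G\times\mu_n$, with product $(g,z)(h,w)=(gh,\alpha(g,h)zw)$. We write cocycles multiplicatively.

An *$\alpha$-twisted bundle* on a $G$-space $X$ is a $G_\alpha$-bundle on which each $z\in\mu_n$ acts as the scalar $z$. Equivalently, it is a vector bundle with linear lifts $T_g$ of the elements $g\in G$ such that $T_gT_h=\alpha(g,h)T_{gh}$. Let $k^\alpha(X)$ be the Grothendieck group of these bundles. For $q\ge0$, put

$$
\begin{aligned}
{}^\alpha K_G^{-q}(X)&=\ker\big(k^\alpha(X\times S^q)\to k^\alpha(X\times *)\big),\\
{}^\alpha K_G^{-q}(X,A)&=\ker\big(i_2^*\colon{}^\alpha K_G^{-q}(X\cup_AX)\to{}^\alpha K_G^{-q}(X)\big),
\end{aligned}\tag{1}
$$

where $i_2$ is the inclusion of the second copy of $X$. We omit $\alpha$ when it is trivial.

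**Theorem A** (Dwyer [D, Theorem 3.4]). *Let $G$ be a discrete group and let $\alpha,\beta$ be normalized torsion cocycles.*

1. *The groups (1) extend to a $\mathbb Z/2$-graded cohomology theory on finite proper $G$-CW pairs.*
2. *The theory is equivariant. If $\phi\colon L\to G$ is a homomorphism whose kernel acts freely on a finite proper $L$-CW pair $(X,A)$, for example the inclusion of a subgroup, there is a natural isomorphism ${}^\alpha K_G^*(G\times_L(X,A))\cong{}^{\phi^*\alpha}K_L^*(X,A)$, compatible with connecting maps.*
3. *There are natural, associative, graded commutative products*
$${}^\alpha K_G^*(X,A)\otimes{}^\beta K_G^*(X,A)\to{}^{\alpha\beta}K_G^*(X,A).$$
*In particular, ${}^\alpha K_G^*(X,A)$ is a graded $K_G^*(X,A)$-module.*
4. *For finite $H\subseteq G$, the group ${}^\alpha K_G^0(G/H)$ is naturally isomorphic to the Grothendieck group $R_\alpha(H)$ of $\alpha|_H$-twisted representations, and ${}^\alpha K_G^1(G/H)=0$.*
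5. *For trivial $\alpha$ this is the theory of Lück and Oliver* [LO]. *For finite $G$ it is the theory of Adem and Ruan* [AR].

### 1.2 Earlier proofs

Let $\Gamma$ be a discrete group. Call a $\Gamma$-bundle *regular* if it has constant positive rank and its fibre at each point $x$ is a multiple of the regular representation of $\Gamma_x$.

Dwyer obtains his theory as a direct summand of the Lück–Oliver theory for $G_\alpha$. That theory rests on the existence of regular bundles, and this is the hard step. The operator-algebraic treatments [TXL, EM] also take the existence of enough bundles as input. I know of three earlier proofs of this step.

- Lück and Oliver [LO, Corollary 2.7] use equivariant classifying spaces and obstruction theory.
- Pardon [P], working with orbispaces, inducts over skeleta. He uses an inertial Chern character, a rationality theorem for it, and Bott periodicity.
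- Becerra and Lupercio [BL1, BL2] gave the simplest of the three in 2026, for orbifolds and orbispaces. They also induct over skeleta. They cancel the obstructions with Adams operations, computed on spheres by Bott periodicity. Connectivity of Stiefel manifolds turns the resulting virtual bundle into an actual one. The stable range for $\pi_*U(r)$ then trivializes it on the attaching spheres.

### 1.3 What is new

The contribution is a simpler proof of the hard step. It uses only Tietze extension, averaging, and linear algebra, and needs none of the tools just listed. The dimension of the space plays no role. There are two new points.

- For a regular bundle $E$ of rank $d$ and a suitable $N$, the virtual bundle $Nd^{2N-2}E^{\otimes2}-E^{\otimes2N}$ is the cokernel of an explicit injection. Divided by its rank, it is also a step in an iteration that reaches an idempotent.
- Regular bundles with idempotent normalized class agree on overlaps, after taking multiples. So there is no obstruction to compute.

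Several ingredients are borrowed. Lifting idempotents by a polynomial iteration is classical. Tensor products of complexes with supports are standard in K-theory [Se]. Lemma 2 is a form of a cancellation trick for stably free modules [La]. Applying a polynomial operation to a bundle before extending it is the strategy of [BL1]. The expression $6E^{\otimes2}-E^{\otimes3}$, which is a rescaled idempotent-lifting polynomial, occurs in [BL2, §1.2] for rank-four bundles on $S^4\times B\mu_2$.

The earlier existence theorems also cover noncompact quotients, and [P, BL1, BL2] bound the rank in terms of dimension and stabilizer orders. We do not recover those refinements, and Theorem A does not need them.

Section 3 deduces Theorem A without using any result of [D] or [LO]. Its method is the standard one of Swan [Sw]; compare [K, EM, TXL]. Taking an eigenbundle of a $G_\alpha$-bundle is Dwyer's idea.

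## 2. Regular bundles

Let $\Gamma$ be a discrete group. Call a locally compact Hausdorff $\Gamma$-space $X$ *admissible* if

- $\{g: gC\cap C\ne\emptyset\}$ is finite for every compact $C\subseteq X$, and
- $X=\Gamma C$ for some compact $C$.

Orbits in an admissible space are closed and discrete, and closed invariant subspaces are admissible.

Finite proper $\Gamma$-CW complexes are admissible. Indeed, the translates of one finite subcomplex cover the space, and only finitely many translates of a finite subcomplex meet another finite subcomplex. So the complex is locally finite, and both conditions hold.

**Theorem B.** *Every admissible $\Gamma$-space has a regular bundle.*

In this section, spaces are admissible, and bundles and bundle maps are equivariant.

### 2.1 Averaging and notation

Choose a compactly supported continuous function $c\ge0$ that is positive somewhere on every orbit. After dividing it by the locally finite sum of its translates, we have $\sum_g gc=1$. This has two standard consequences.

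**(M)** *Every bundle has an invariant Hermitian metric, so every invariant subbundle is a direct summand.* Take any metric over the support of $c$, multiply it by $c$, and sum the translates.

**(E)** *A bundle map $s\colon E|_A\to F|_A$ over a closed invariant subspace extends to $E\to F$.* By Tietze's theorem, $cs$ extends to a compactly supported nonequivariant map $t$. Take $\sum_g gt$.

A bundle of constant positive rank is regular exactly when the character of every fibre vanishes off the identity. Hence sums and tensor products of regular bundles are regular, and regular bundles of equal rank have isomorphic fibres.

Let $k(X)$ be the Grothendieck ring of $\Gamma$-bundles on $X$. The *normalized class* of a regular bundle is
$$\langle E\rangle=[E]/\operatorname{rk}E\ \in\ k(X)\otimes\mathbb Q .$$
It does not change when $E$ is replaced by a positive multiple.

### 2.2 The construction

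**Lemma 1.** *Suppose that $E_x$ embeds in $F_x$ as a $\Gamma_x$-representation for every $x$.*

(a) *There are maps $s_1,\dots,s_N\colon E\to F$ such that at each point at least one is injective. Hence $E$ is a direct summand of $NF$.*

(b) *If $E_x\cong F_x$ for every $x$, then $[F]-[E]$ is nilpotent in $k(X)$.*

*Proof.* (a) An embedding $E_x\to F_x$ defines a bundle map over the orbit of $x$, which extends to $X$ by (E). The extension is injective on an invariant open neighbourhood of $x$. Finitely many such neighbourhoods cover $X$. The resulting map $(s_1,\dots,s_N)\colon E\to NF$ is injective everywhere, and it splits by (M).

(b) Form the tensor product of the $N$ two-term complexes $s_i\colon E\to F$. At each point one factor is contractible, so the product is exact. It splits by (M), so its Euler characteristic $([F]-[E])^N$ is zero. ∎

Any bundle $W$ has rank bounded by some $r$, and then $W_x$ embeds in $rE_x$ whenever $E$ is regular. By (a), *every bundle is a summand of a multiple of any given regular bundle.*

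**Lemma 2.** *If $E$ and $F$ are regular of equal rank and $\langle E\rangle=\langle F\rangle$, then $mE\cong mF$ for some $m\ge1$.*

*Proof.* The class $[E]-[F]$ is torsion. After passing to multiples we may assume it is zero, so $E\oplus W\cong F\oplus W$ for some $W$. Choose $r\ge1$ such that $W$ is a summand of both $rE$ and $rF$. A summand $E$ can then be exchanged for $F$ in the presence of either $rE$ or $rF$. Exchanging one summand at a time gives
$$rE\oplus rE\ \cong\ rF\oplus rE\ \cong\ rF\oplus rF.\qquad∎$$

The next lemma is the key step.

**Lemma 3.** *If $X$ has a regular bundle, it has one whose normalized class is idempotent.*

*Proof.* Let $E$ be regular of rank $d$, and put $e=\langle E\rangle$. The bundles $E\otimes E$ and $dE$ are both regular of rank $d^2$. By Lemma 1, $e-e^2$ is nilpotent, and there are maps
$$s_1,\dots,s_N\colon E\otimes E\to dE,$$
at least one of which is invertible at each point. Repeating a map if necessary, assume $N\ge2$.

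Apply $s_i$ repeatedly to the first two tensor factors. This gives a map
$$t_i\colon E^{\otimes2N}\to dE^{\otimes(2N-1)}\to\cdots\to d^{2N-2}E^{\otimes2}$$
that is invertible wherever $s_i$ is. Therefore
$$(t_1,\dots,t_N)\colon E^{\otimes2N}\to Nd^{2N-2}E^{\otimes2}$$
is injective everywhere. Its cokernel $E'$ has rank $(N-1)d^{2N}>0$, and its fibre characters vanish off the identity. So $E'$ is regular, and its normalized class is
$$e'=p(e),\qquad\text{where}\quad p(t)=\frac{Nt^2-t^{2N}}{N-1}.$$

We have $p(0)=0$, $p(1)=1$ and $p'(0)=p'(1)=0$. Hence $t^2$ divides $p$ and $(1-t)^2$ divides $1-p$ in $\mathbb Q[t]$. It follows that $e'-e'^2$ is a multiple of $(e-e^2)^2$.

Repeat the construction with $E'$ in place of $E$, choosing a new $N$ each time. After $j$ steps we have a regular bundle whose normalized class $e_j$ has $e_j-e_j^2$ divisible by $(e-e^2)^{2^j}$. This is zero for large $j$. ∎

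*Proof of Theorem B.* Regular bundles exist locally. A point with stabilizer $H$ has a compact $H$-invariant neighbourhood $S$ with $gS\cap S=\emptyset$ for $g\notin H$. The closed invariant set $\Gamma S\cong\Gamma\times_HS$ carries the regular bundle $\Gamma\times_H(S\times\mathbb C[H])$. Finitely many such sets cover $X$. It therefore suffices to show that if closed invariant sets $Y$ and $Z$ carry regular bundles $E$ and $F$, then $Y\cup Z$ carries one.

By Lemma 3, we may assume that $\langle E\rangle$ and $\langle F\rangle$ are idempotent. After taking multiples, we may also assume that the ranks are equal. Let $e$ and $f$ be the restrictions of the two normalized classes to $Y\cap Z$.

By Lemma 1(b), $e-f$ is nilpotent. Since $e$ and $f$ are commuting idempotents, $(e-f)^3=e-f$. Hence $e=f$.

Lemma 2 now gives an isomorphism $mE\cong mF$ over $Y\cap Z$. Gluing along it gives a regular bundle on $Y\cup Z$. This is the usual clutching construction: near a point of $Y\cap Z$, a local frame over $Y$ extends over $Z$ by Tietze's theorem, so the result is locally trivial. ∎

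## 3. Proof of Theorem A

### 3.1 Textbook input

For a C\*-algebra $J$, write $K_q(J)=K_0(C_0(\mathbb R^q,J))$. We use the following basic facts; see [B] or [HR, Chapter 4]. None involves a group action or a twist.

- **(K1)** For unital $B$, the group $K_0(B)$ is the Grothendieck group of finitely generated projective $B$-modules. If $B$ is finite-dimensional, then $K_1(B)=0$.
- **(K2)** Each $K_q$ is a homotopy invariant functor and takes split extensions to split short exact sequences. A permutation of the coordinates of $\mathbb R^q$ acts on $K_q$ by its sign.
- **(K3)** An extension $0\to J\to B\to B/J\to0$ gives a natural long exact sequence. Its connecting map is $K_{q+1}(B/J)\to K_q(M)\xleftarrow{\cong}K_q(J)$, where $M$ is the mapping cone of $B\to B/J$.
- **(K4)** External product with the Bott class $b\in\widetilde K(S^2)$ is a natural isomorphism $K_q\cong K_{q+2}$ that commutes with connecting maps.

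### 3.2 Reduction to an endomorphism algebra

Let $(X,A)$ be a finite proper $G$-CW pair. Then $X$ is admissible for $\Gamma=G_\alpha$. Call a twisted bundle $P$ *full* if each fibre $P_x$ contains every irreducible twisted representation of $G_x$.

Full bundles exist. Take a regular $G_\alpha$-bundle from Theorem B, and let $P$ be the image of the equivariant projection $\frac1n\sum_{z\in\mu_n}z^{-1}\cdot(1,z)$. This is the subbundle on which each $z$ acts as the scalar $z$. It is full because a regular representation contains every irreducible one.

Pullbacks of full bundles along $G$-maps are full. Indeed, an irreducible twisted representation of a subgroup of $G_x$ occurs in its induction to $G_x$, and hence in some irreducible twisted representation of $G_x$.

Fix a full bundle $P$ with an invariant metric. Its equivariant endomorphisms form a unital C\*-algebra $B=\operatorname{End}(P)$ under the supremum norm. Let $J$ be the ideal of endomorphisms that vanish on $A$. By (E), the sequence
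$$0\to J\to B\to\operatorname{End}(P|_A)\to0\tag{2}$$
is exact.

**Proposition 4.** *For $q\ge0$ there are isomorphisms ${}^\alpha K_G^{-q}(X,A)\cong K_q(J)$. Under them, maps of pairs act by pullback of endomorphisms. Enlarging $P$ to an orthogonal sum $P\oplus Q$, and extending endomorphisms by zero, induces the identity of ${}^\alpha K_G^{-q}(X,A)$.*

*Proof.* By Lemma 1(a), every twisted bundle is a summand of some $mP$. Maps $mP\to m'P$ are matrices over $B$. So twisted bundles and finitely generated projective right $B$-modules both arise as the images of idempotent matrices over $B$, with the same morphisms. Thus
$$K_0(B)\cong k^\alpha(X),\qquad[\pi]\mapsto[\operatorname{im}\pi].$$
Taking images commutes with pullback and is unaffected by extension by zero.

The pullback of $P$ to $X\times S^q$ is full and has endomorphism algebra $C(S^q,B)$. Evaluation at the base point is a split surjection with kernel $C_0(\mathbb R^q,B)$. By (K2), ${}^\alpha K_G^{-q}(X)\cong K_q(B)$.

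The pullback of $P$ to $X\cup_AX$ is full and has endomorphism algebra
$$\{(b_1,b_2)\in B\oplus B: b_1-b_2\in J\}.$$
The second projection has kernel $J$ and is split by the diagonal. By (K2) again, ${}^\alpha K_G^{-q}(X,A)\cong K_q(J)$. The two compatibilities pass to these kernels. ∎

### 3.3 The five assertions

**1. Cohomology theory.** Apply (K3) and (K4) to (2). This gives the long exact sequence of the pair and a compatible 2-periodicity.

These structures do not depend on $P$ or its metric, because any two choices are orthogonal summands of their sum, and extension by zero is a map of extensions (2). They are natural in $(X,A)$, because on the source of a map we may use the pullback of $P$.

The pair $(X,A)\times[0,1]$ has ideal $C([0,1],J)$, so homotopy invariance follows from (K2). Finite disjoint unions correspond to direct sums of algebras.

For excision, let $Y=X\cup_fC$ for a cellular $G$-map $f\colon A\to C$ to a finite proper complex, and choose $P$ on $Y$. An endomorphism of $P$ that vanishes on $C$ is the same thing as an endomorphism of its pullback to $X$ that vanishes on $A$. Hence ${}^\alpha K_G^*(Y,C)\cong{}^\alpha K_G^*(X,A)$. The Mayer–Vietoris sequence follows formally from exactness and excision.

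**2. Induction.** Put $L'=L_{\phi^*\alpha}$. Pullback along the map $X\to G\times_LX$, $x\mapsto[1,x]$, is an equivalence between the two categories of twisted bundles. Its inverse is $F\mapsto G_\alpha\times_{L'}F$. This is a vector bundle because $L'$ acts freely and properly on $G_\alpha\times X$, with quotient $G\times_LX$.

Apply this equivalence to the spaces in (1) to get the required natural isomorphism. The equivalence preserves fullness, since $\phi$ identifies the stabilizers of $x$ and $[1,x]$. It therefore identifies the extensions (2), so it commutes with connecting maps and periodicity. Being given by pullback, it is also compatible with composition of homomorphisms.

**3. Products.** If lifts $T_g$ and $T'_g$ have cocycles $\alpha$ and $\beta$, then $T_g\otimes T'_g$ has cocycle $\alpha\beta$. This gives natural, associative, commutative pairings $k^\alpha\otimes k^\beta\to k^{\alpha\beta}$.

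Consider the collapse map $S^{q_1}\times\dots\times S^{q_r}\to S^{q_1+\dots+q_r}$. Apply split exactness to one sphere at a time. It shows that pullback along the collapse identifies
$${}^\alpha K_G^{-(q_1+\dots+q_r)}(X)=K_0\big(C_0(\mathbb R^{q_1}\times\dots\times\mathbb R^{q_r},B)\big)$$
with the subgroup of $k^\alpha(X\times S^{q_1}\times\dots\times S^{q_r})$ of classes that vanish when any one sphere is restricted to its base point.

Given $u\in{}^\alpha K_G^{-p}(X)$ and $v\in{}^\beta K_G^{-q}(X)$, pull both back to $X\times S^p\times S^q$ and take their tensor product. It has this vanishing property, so it defines $uv\in{}^{\alpha\beta}K_G^{-p-q}(X)$. The case $r=3$ gives associativity. Exchanging the two spheres gives $uv=(-1)^{pq}vu$ by (K2).

For a pair, use this product on $X\cup_AX$. Since $i_2^*$ is multiplicative, the product restricts to the kernels in (1).

The image of a tensor product of idempotents is the tensor product of their images. Hence the periodicity map (K4) is multiplication by the pullback of $b$ to $K_G^{-2}(X)$, or to $K_G^{-2}(X\cup_AX)$ for a pair. By associativity and graded commutativity, the products commute with periodicity in each variable. They therefore pass to the $\mathbb Z/2$-graded groups. Taking one cocycle to be trivial gives the module structure.

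**4. Orbits.** Taking the fibre at the identity coset is an equivalence from twisted bundles on $G/H$ to twisted representations of $H$, with inverse $V\mapsto G_\alpha\times_{H_\alpha}V$. So ${}^\alpha K_G^0(G/H)\cong R_\alpha(H)$.

This isomorphism is natural: pullback along the map $G/H\to G/H'$ with $H\mapsto gH'$ corresponds to restriction along
$$H_\alpha\to H'_\alpha,\qquad h\mapsto(g,1)^{-1}h(g,1).$$
The algebra $B$ of an orbit is finite-dimensional, so ${}^\alpha K_G^1(G/H)=0$ by (K1).

**5. Comparison.** For trivial $\alpha$, twisted bundles are ordinary $G$-bundles, and (1) is the definition of Lück and Oliver. For finite $G$, the space $X$ is compact, and the first line of (1) is Adem and Ruan's construction from twisted bundles. In that case a point is a proper $G$-space, so excision identifies the relative groups with the usual reduced groups of $X/A$.

The structure maps are also the usual ones. Products come from tensor products, and periodicity comes from the Bott class. The mapping cone in (K3) is the ideal belonging to the pair $(X\times0\cup A\times[0,1],\,A\times1)$, so the connecting map is the usual one defined by the mapping cylinder.

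This proves Theorem A. ∎
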